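\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hb}{\mathbb{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sumstar}{\sideset{}{^\ast}\sum}

\title[Fundamental Fourier coefficients]{A short proof of a power saving for fundamental Fourier coefficients of Siegel modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Assing's bound for the fundamental Fourier coefficients of Siegel cusp forms of degree two. The argument is a stripped-down version of Iwaniec's method, applied to Jacobi forms. It also yields a stronger result: for index $m$ and fundamental discriminant $D$ it improves Kohnen's estimate by a power whenever $m\leq |D|^{1/2-\delta}$.
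\end{abstract}

\maketitle

\section{Introduction}

Fix a holomorphic Siegel cusp form $F\in S_k^{(2)}(\Sp_4(\Z))$ and write
\[
F(Z)=\sum_{T>0}a_F(T)e(\Tr(TZ)),\qquad e(x)=e^{2\pi ix},
\]
with $T$ running over the positive definite half-integral symmetric matrices. We call $T$ \emph{fundamental} if $-4\det(T)$ is a fundamental discriminant. The smallest non-zero value of the associated quadratic form on $\Z^2$ is denoted by $\min(T)$. It satisfies $\min(T)^2\leq\frac43\det(T)$.

Hecke's argument bounds $a_F(T)$ by a multiple of $\det(T)^{k/2}$. For fundamental $T$, a conjecture going back to Resnikoff and Salda\~na \cite{RS} predicts the exponent $\frac k2-\frac34+\epsilon$. Kitaoka \cite{Ki} reached $\frac k2-\frac14+\epsilon$, and Kohnen \cite{Ko,Ko2} proved
\begin{equation}\label{eq:kohnen}
a_F(T)\ll_{F,\epsilon}\det(T)^{\frac k2-\frac12+\epsilon}\min(T)^{\frac5{18}}.
\end{equation}
A recent preprint of Wang and Yi \cite{WY} lowers $\frac5{18}$ to $\frac16$. Neither result goes below the exponent $\frac k2-\frac12$ when $\min(T)$ is bounded. That step is the subject of Assing's paper \cite{As}. Its main theorem states that, for even $k>2$ and fundamental $T$,
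\begin{equation}\label{eq:assing}
a_F(T)\ll_{F,\epsilon}\left(1+\frac{\det(T)}{\min(T)^{25/7}}\right)^{-\frac1{48}}\det(T)^{\frac k2-\frac12+\epsilon}\min(T)^{\frac5{18}}.
\end{equation}

The purpose of this note is to give a simpler proof of \eqref{eq:assing}. We obtain it in the following sharper form.

\begin{theorem}\label{th:siegel}
Suppose that $k>2$ is even and $F\in S_k^{(2)}(\Sp_4(\Z))$. Every fundamental $T$ satisfies
\[
a_F(T)\ll_{F,\epsilon}\left(\frac{\det(T)}{\min(T)^{2}}\right)^{-\frac1{44}}\det(T)^{\frac k2-\frac12+\epsilon}\min(T)^{\frac5{18}}.
\]
\end{theorem}

Since $1+\det(T)/\min(T)^{25/7}\leq\frac73\det(T)/\min(T)^2$, this contains \eqref{eq:assing} for all fundamental $T$.

\subsection{Passing to Jacobi forms}

We use Kohnen's reduction. Because $k$ is even, $a_F(T)$ depends only on the $\GL_2(\Z)$-class of $T$. So we may take
\[
T=\begin{pmatrix}n&r/2\\ r/2&m\end{pmatrix},\qquad m=\min(T),\qquad D=r^2-4mn=-4\det(T),
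\]
and then $3m^2\leq|D|$. In the Fourier--Jacobi expansion
\[
F\begin{pmatrix}\tau&z\\ z&\tau'\end{pmatrix}=\sum_{m\geq1}\phi_m(\tau,z)e(m\tau')
\]
each $\phi_m$ lies in the space $J_{k,m}^{\mathrm{cusp}}$ of Jacobi cusp forms, and $a_F(T)$ is its Fourier coefficient $c_{\phi_m}(n,r)$. As in \cite{As}, we quote the following bound for its Petersson norm.

\begin{theorem}[{Kohnen \cite[Theorem~2]{Ko}}]\label{th:norm}
We have $\|\phi_m\|\ll_{F,\epsilon}m^{\frac k2-\frac29+\epsilon}$.
\end{theorem}

The rest of the paper is devoted to the next estimate.

\begin{theorem}\label{th:jacobi}
Let $k>2$ be even, let $D=r^2-4mn<0$ be a fundamental discriminant, and assume $1\leq m\ll|D|^{1/2}$. Every $f\in J_{k,m}^{\mathrm{cusp}}$ satisfies
\[
c_f(n,r)\ll_{k,\epsilon}|D|^{\epsilon}\left(\frac{|D|}{m^2}\right)^{-\frac1{44}}\left(\frac{|D|}{m}\right)^{\frac k2-\frac12}\|f\|.
\]
\end{theorem}

Theorem~\ref{th:siegel} follows on taking $f=\phi_m$ and inserting Theorem~\ref{th:norm}, since $\frac12-\frac29=\frac5{18}$.

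\begin{rem}
Theorem~\ref{th:jacobi} strengthens \cite[Theorem~1.8]{As}, whose proof also assumes $m\ll|D|^{1/2}$. The range with a power saving grows from $m\leq|D|^{7/25-\delta}$ to $m\leq|D|^{1/2-\delta}$. This answers the question in \cite[Remark~1.9]{As}.
\end{rem}

\begin{rem}
The bound $\|\phi_m\|\ll_{F,\epsilon} m^{k/2-1/3+\epsilon}$ from \cite[(1.8)]{WY} may be used in place of Theorem~\ref{th:norm}. It changes $\frac5{18}$ to $\frac16$ in Theorem~\ref{th:siegel}. Nothing else in this note depends on \cite{WY}.
\end{rem}

\subsection{The method}

The strategy is Iwaniec's \cite{Iw}, see also \cite[Section~5.3]{Iw2}, and it was carried over to Jacobi forms in \cite{As}. One views $f$ as a form of prime level $p$ and sums the Petersson formula over $p\asymp P$. Each modulus is written as $tq$, where $t\mid(2mD)^\infty$ and $(q,2mD)=1$. Sali\'e's formula turns the exponential sum modulo $q$ into a sum over factorizations $q=ab$. Cancellation then comes either from the P\'olya--Vinogradov inequality, or from Cauchy--Schwarz followed by Weil's bound. All of these ideas are taken from \cite{Iw,As}. The proof becomes short through four changes.

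\begin{enumerate}
\item We normalize the exponential sums so that Sali\'e's formula produces the phase $e(|D|\,\overline{mta}/b)$. Its numerator is constant, whereas the numerator in \cite{As} involves $a$, $t$, $r$ and two signs. One can now choose between the two sources of cancellation by looking at the reduced denominator of the phase. This is also the main reason for the longer range of $m$.
\item Modulo $t$ we only need the crude bound $t^{3/2+\epsilon}$. It follows quickly from Weil's bound and replaces the case-by-case analysis of prime powers in \cite[Lemma~2.2]{As}.
\item The sum modulo $t$ is expanded into Dirichlet characters of $q$, which Cauchy--Schwarz then removes. No congruence conditions have to be carried along.
\item The Bessel function is removed by partial summation in the product $ab$. There is a single parameter $P$, fixed at the outset, and no case distinction in $m$.
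\end{enumerate}

Section~\ref{sec:kloo} treats the exponential sums and Section~\ref{sec:jac} recalls the Petersson formula. Theorem~\ref{th:jacobi} is proved in Section~\ref{sec:main}. Throughout, $k\geq4$ is even, $D=r^2-4mn<0$ is a fundamental discriminant, $\chi_D=\left(\frac D\cdot\right)$, and
\[
\Delta=|D|,\qquad X=\frac\Delta m,\qquad Y=\frac\Delta{m^2},\qquad Q(x,y)=mx^2+rxy+ny^2.
\]
A bar over an integer denotes its inverse modulo the denominator, and $\tau(c)$ is the number of divisors of $c$. Implied constants may depend on $k$ and on the small number $\epsilon>0$, which may change from line to line.

\section{Kloosterman sums}\label{sec:kloo}

We use the following classical facts, for which see \cite[Chapter~3, Corollary~11.12 and Lemma~12.4]{IK}. The Kloosterman sum $S(h,y;c)=\sum^\ast_{\rho\bmod c}e((h\overline\rho+y\rho)/c)$ satisfies
\begin{equation}\label{eq:weil}
|S(h,y;c)|\leq\tau(c)(h,y,c)^{\frac12}c^{\frac12},\qquad |S(h,0;c)|\leq(h,c).
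\end{equation}
For $(q,2h)=1$ the formulae of Gauss and Sali\'e read
\begin{align}
\sum_{x\bmod q}e\left(\frac{hx^2}q\right)&=\left(\frac hq\right)g_q,\qquad\text{where } g_q^2=\left(\frac{-1}q\right)q,\label{eq:gauss}\\
\sumstar_{\rho\bmod q}\left(\frac\rho q\right)e\left(\frac{h(\rho+\overline\rho)}q\right)&=\left(\frac hq\right)g_q\sum_{y^2\equiv1\bmod q}e\left(\frac{2hy}q\right).\label{eq:salie}
\end{align}

For $(s,c)=1$ define
\[
K(c;s)=\sumstar_{\rho\bmod c}\ \sum_{\lambda\bmod c}e\left(\frac{s\overline\rho\,Q(\lambda,\rho+1)}c\right).
\]
Multiplying out gives
\begin{equation}\label{eq:expand}
\overline\rho\,Q(\lambda,\rho+1)\equiv\overline\rho\,Q(\lambda,1)+n\rho+r\lambda+2n\pmod c,
\end{equation}
and the Chinese Remainder Theorem gives
\begin{equation}\label{eq:crt}
K(tq;1)=K(t;\overline q)\,K(q;\overline t)\qquad\text{for }(t,q)=1.
\end{equation}

We first evaluate $K$ at good moduli. Up to normalization this is known, compare \cite[Section~II.3]{GKZ} and \cite[Lemma~2.1]{As}.

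\begin{lemma}\label{lm:good}
If $(q,2mDs)=1$, then
\[
K(q;s)=q\,\chi_D(q)\sum_{\substack{ab=q\\(a,b)=1}}e\left(\frac{s\Delta\,\overline{ma}}b\right).
\]
\end{lemma}

\begin{proof}
Put $h=s\Delta\overline{4m}$. We have $4mQ(\lambda,y)=(2m\lambda+ry)^2+\Delta y^2$ and $\overline\rho(\rho+1)^2\equiv\rho+\overline\rho+2$. Applying \eqref{eq:gauss} to the sum over $\lambda$, and then \eqref{eq:salie}, we get
\[
K(q;s)=\left(\frac{sm}q\right)g_q\sumstar_{\rho\bmod q}\left(\frac\rho q\right)e\left(\frac{h(\rho+\overline\rho+2)}q\right)
=q\,\chi_D(q)\sum_{y^2\equiv1\bmod q}e\left(\frac{2h(y+1)}q\right).
\]
As $q$ is odd, the roots $y$ correspond to the coprime factorizations $q=ab$ through $y\equiv-1\bmod a$ and $y\equiv1\bmod b$. The term belonging to $(a,b)$ is $e(4h\overline a/b)$.
\end{proof}

At all other moduli the following bound is enough.

\begin{lemma}\label{lm:bad}
If $(s,c)=1$, then $|K(c;s)|\leq\tau(c)^3c^{3/2}$.
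\end{lemma}

\begin{proof}
Let $\ell$ be a prime, possibly $2$. Since $D/\ell^2$ is not a discriminant, the polynomial $Q(\lambda,1)$ is non-zero modulo $\ell$. For the same reason, the identity $D=(2m\lambda+r)^2-4mQ(\lambda,1)$ shows that every root modulo $\ell^2$ is a simple root modulo $\ell$. By Hensel's lemma there are at most two roots modulo each power of $\ell$, and hence at most $\tau(d)$ roots modulo any $d$. Now \eqref{eq:expand} and \eqref{eq:weil} give
\[
|K(c;s)|\leq\sum_{\lambda\bmod c}|S(sQ(\lambda,1),sn;c)|\leq\tau(c)c^{\frac12}\sum_{d\mid c}d^{\frac12}\cdot\frac cd\,\tau(d)\leq\tau(c)^3c^{\frac32}.\qedhere
\]
\end{proof}

The last lemma of this section is the standard estimate for incomplete Kloosterman sums.

\begin{lemma}\label{lm:incomplete}
For integers $h$ and $N\geq1$ and an interval $I\subseteq[1,L]$ we have
\[
\sum_{\substack{l\in I\\(l,N)=1}}e\left(\frac{h\overline l}N\right)\ll L\,\frac{(h,N)}N+N^{\frac12+\epsilon}.
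\]
\end{lemma}

\begin{proof}
The sum equals $N^{-1}\sum_{-N/2<y\leq N/2}S(h,y;N)\sum_{l\in I}e(-yl/N)$. The inner sum is at most $L$ for $y=0$ and is $O(N/|y|)$ otherwise. Apply \eqref{eq:weil} and the bound $\sum_{1\leq y\leq N}(y,N)^{1/2}/y\ll\tau(N)\log(2N)$.
\end{proof}

\section{Jacobi forms}\label{sec:jac}

For the basic theory we refer to \cite{EZ}. A Jacobi cusp form of weight $k$ and index $m$ for $\Gamma_0(N)^J=\Gamma_0(N)\ltimes\Z^2$ has an expansion
\[
f(\tau,z)=\sum_{r'^2<4mn'}c_f(n',r')e(n'\tau+r'z).
\]
With $\tau=u+iv$ and $z=x+iy$, the Petersson inner product at level $N$ is
\[
\langle f,g\rangle_N=\int_{\Gamma_0(N)^J\backslash(\Hb\times\C)}f\,\overline g\;v^{k-3}e^{-4\pi my^2/v}\,du\,dv\,dx\,dy.
\]
The space $J_{k,m}^{\mathrm{cusp}}$ consists of the cusp forms of level one, and $\|f\|^2=\langle f,f\rangle_1$. Such an $f$ is also a cusp form of any prime level $p$, and $\langle f,f\rangle_p=(p+1)\|f\|^2$.

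Let $G_N$ be the Poincar\'e series for $\Gamma_0(N)^J$ attached to $e(n\tau+rz)$. It converges absolutely and is a cusp form, because $k\geq4$.

\begin{theorem}[Petersson formula]\label{th:petersson}
There is a constant $\alpha_k>0$ such that every cusp form $g$ of weight $k$, index $m$ and level $N$ satisfies
\[
\langle g,G_N\rangle_N=\alpha_km^{-\frac12}X^{\frac32-k}c_g(n,r).
\]
Moreover, with $\delta=2$ if $m\mid r$ and $\delta=1$ otherwise,
\[
c_{G_N}(n,r)=\delta+i^k\pi\sqrt{\frac2m}\,\sum_\pm\sum_{\substack{c\geq1\\N\mid c}}\frac{H_c^\pm}{c^{3/2}}\,e\left(\pm\frac{r^2}{2mc}\right)J_{k-\frac32}\left(\frac{\pi X}c\right),
\]
where
\[
H_c^\pm=\sumstar_{\rho\bmod c}\ \sum_{\lambda\bmod c}e\left(\frac{\overline\rho\,Q(\lambda,1)+n\rho\pm r\lambda}c\right).
\]
\end{theorem}

For $N=1$ this is proved in \cite[Section~II.2]{GKZ}; it is restated in \cite[Proposition~2.1]{Br}. The same proof applies at level $N$, compare \cite{Ho}. Indeed, the unfolded integral does not depend on $N$, and the term of modulus $c$ comes from the matrices with lower left entry $\pm c$.

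We rewrite the formula in terms of $K$ and the function
\[
j(z)=z^{\frac12}e(-z/2)J_{k-\frac32}(\pi z),\qquad z>0.
\]
The standard relations $J_\nu(z)\ll_\nu\min(z^\nu,z^{-1/2})$ and $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ give
\begin{equation}\label{eq:bessel}
|j(z)|+|j'(z)|\ll\min(1,z^2).
\end{equation}

\begin{lemma}\label{lm:positivity}
Let $0\neq f\in J_{k,m}^{\mathrm{cusp}}$ and put $R=X^{1-k}|c_f(n,r)|^2/\|f\|^2$. For every prime $p$ we have
\[
\frac{\alpha_kR}{p+1}\leq2Y^{-\frac12}+2\sqrt2\,\pi i^k\Re\bigg(\frac1X\sum_{p\mid c}\frac{K(c;1)}c\,j\Big(\frac Xc\Big)\bigg).
\]
\end{lemma}

\begin{proof}
Insert the first formula of Theorem~\ref{th:petersson}, for $g=f$ and for $g=G_p$, into $|\langle f,G_p\rangle_p|^2\leq\langle f,f\rangle_p\langle G_p,G_p\rangle_p$. The result is $\alpha_kR/(p+1)\leq Y^{-1/2}c_{G_p}(n,r)$. In the second formula, the substitution $\rho\mapsto-\rho$ shows that $H_c^-$ is the complex conjugate of $H_c^+$. Finally, \eqref{eq:expand} and $r^2=4mn-\Delta$ give
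\[
H_c^+\,e\left(\frac{r^2}{2mc}\right)=K(c;1)\,e\left(-\frac X{2c}\right).\qedhere
\]
\end{proof}

\section{Iwaniec's method}\label{sec:main}

We now prove Theorem~\ref{th:jacobi}. Thus $Y\gg1$, and we must show that $R\ll\Delta^\epsilon Y^{-1/22}$. We may assume that $\Delta$ is large. Indeed, $c_f(n,r)$ depends only on $D$ and $r\bmod 2m$, so bounded $\Delta$ leaves finitely many linear forms on finite-dimensional spaces.

Two facts about Dirichlet characters will be used. By Parseval and Cauchy--Schwarz, any function $W$ on $(\Z/N\Z)^\times$ has an expansion
\begin{equation}\label{eq:parseval}
W=\sum_{\psi\bmod N}w_\psi\psi\qquad\text{with}\qquad\sum_\psi|w_\psi|\leq N^{\frac12}\max|W|.
\end{equation}
Next, let $\xi$ be a non-principal character modulo $N$ of conductor $N^\ast$. The P\'olya--Vinogradov inequality \cite[Theorem~12.5]{IK} and M\"obius inversion give, for any finite interval $I$,
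\begin{equation}\label{eq:pv}
\sum_{l\in I}\xi(l)\ll N^\epsilon\sqrt{N^\ast}.
\end{equation}

\subsection{The set-up}

We choose once and for all
\[
P=Y^{\frac1{11}}(\log\Delta)^2,
\]
and note that $P^2<\Delta$. Let $\mathcal P$ be the set of primes in $(P,2P]$ that do not divide $2mD$. Let $\omega(c)$ be the number of $p\in\mathcal P$ dividing $c$. Since $P\gg(\log\Delta)^2$ and $2mD$ has $O(\log\Delta)$ prime factors, we have $|\mathcal P|\asymp P/\log P$. Summing Lemma~\ref{lm:positivity} over $p\in\mathcal P$ therefore gives
\begin{equation}\label{eq:start}
R\ll\Delta^\epsilon\big(PY^{-\frac12}+|\mathcal S|\big),\qquad
\mathcal S=\frac1X\sum_{c\geq1}\omega(c)\frac{K(c;1)}c\,j\Big(\frac Xc\Big).
\end{equation}
The first term is $\ll\Delta^\epsilon Y^{-9/22}$. It remains to prove
\begin{equation}\label{eq:goal}
\mathcal S\ll\Delta^\epsilon P^{-\frac12}.
\end{equation}

For positive integers $h,N$ put
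\[
E(h,N)=\begin{cases}e(\Delta\overline h/N)&\text{if }(h,N)=1,\\0&\text{otherwise.}\end{cases}
\]
Write $c=tq$ with $t\mid(2mD)^\infty$ and $(q,2mD)=1$, so that $\omega(c)=\omega(q)$. We abbreviate
\[
M=mt,\qquad X_t=\frac Xt=\frac\Delta M,\qquad W_t(q)=\frac{K(t;\overline q)}t.
\]
By \eqref{eq:crt} and Lemma~\ref{lm:good} we have $\mathcal S=\sum_{t\mid(2mD)^\infty}\mathcal S_t$, where
\begin{equation}\label{eq:St}
\mathcal S_t=\frac1{tX_t}\sum_{(q,2mD)=1}W_t(q)\,\omega(q)\chi_D(q)\,j\Big(\frac{X_t}q\Big)\sum_{ab=q}E(Ma,b).
\end{equation}
Here $W_t$ is a function on $(\Z/t\Z)^\times$, and $W_t\ll t^{1/2+\epsilon}$ by Lemma~\ref{lm:bad}.

\subsection{The tail}

By \eqref{eq:bessel} we have $\sum_qq^\epsilon|j(X_t/q)|\ll X_t^{1+\epsilon}$, also when $X_t<1$. Estimating \eqref{eq:St} term by term thus gives $\mathcal S_t\ll\Delta^\epsilon t^{-1/2}$. Moreover,
\[
\sum_{t\mid(2mD)^\infty}t^{-\epsilon}=\prod_{\substack{\ell\mid2mD\\ \ell\text{ prime}}}(1-\ell^{-\epsilon})^{-1}\ll\Delta^\epsilon.
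\]
Hence the terms with $t>P$ contribute $O(\Delta^\epsilon P^{-1/2})$ to $\mathcal S$, and there are only $O(\Delta^\epsilon)$ values $t\leq P$. So \eqref{eq:goal} will follow once we show that
\begin{equation}\label{eq:goal2}
\mathcal S_t\ll\Delta^\epsilon P^{-\frac12}\qquad\text{uniformly for }t\leq P.
\end{equation}

\subsection{Estimation of the bilinear sum}

Fix $t\leq P$ and expand $W_t$ by \eqref{eq:parseval}. This costs a factor $t^{1+\epsilon}$, which the factor $1/t$ in \eqref{eq:St} absorbs. We obtain
\[
\mathcal S_t\ll\frac{\Delta^\epsilon}{X_t}\max_\chi\bigg|\sum_{a,b\geq1}\omega(ab)\chi(ab)E(Ma,b)\,j\Big(\frac{X_t}{ab}\Big)\bigg|.
\]
The maximum is over the characters $\chi=\chi_D\psi\chi_0$, where $\psi$ is a character modulo $t$ and $\chi_0$ is principal modulo $2m\Delta$. This set is closed under complex conjugation.

The congruence $\overline h/N+\overline N/h\equiv1/(hN)\bmod1$ and the identity $e(z)j(z)=\overline{j(z)}$ give the symmetry
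\begin{equation}\label{eq:symmetry}
E(Ma,b)\,j\Big(\frac{X_t}{ab}\Big)=\overline{E(b,Ma)\,j\Big(\frac{X_t}{ab}\Big)}.
\end{equation}
If $Ma^3<b^3$ we apply \eqref{eq:symmetry}. If $Ma^3>b^3$ we exchange the names of $a$ and $b$. The terms with $Ma^3=b^3$ vanish, since $(Ma,b)=1$ then forces $a=b=1$, and $\omega(1)=0$. Consequently
\begin{equation}\label{eq:gamma}
\mathcal S_t\ll\frac{\Delta^\epsilon}{X_t}\max_{\chi,u,v}\bigg|\sum_{q\geq1}\gamma(q)\,j\Big(\frac{X_t}q\Big)\bigg|,\qquad
\gamma(q)=\omega(q)\chi(q)\sum_{\substack{ab=q\\ua^3<vb^3}}E(vb,ua),
\end{equation}
where $(u,v)$ is $(M,1)$ or $(1,M)$. All the cancellation that we need is contained in the next lemma.

\begin{lemma}\label{lm:main}
For $x\geq1$ we have
\[
B(x):=\sum_{q\leq x}\gamma(q)\ll(x\Delta)^\epsilon\left(xP^{-\frac12}+x^{\frac78}M^{\frac18}P^{\frac12}+\Delta^{\frac12}P^{\frac72}\right).
\]
\end{lemma}

\begin{proof}
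Only pairs with $(a,b)=(ab,2mD)=1$ contribute, and for these $\omega(ab)=\omega(a)+\omega(b)$. For fixed $a$, the variable $b$ runs over an interval in $[1,x/a]$. This interval is empty unless
\[
a\leq A:=x^{\frac12}(v/u)^{\frac16}.
\]
Let $\kappa(N)=N/(N,\Delta)$ be the denominator of $\Delta/N$ in lowest terms. Since $(a,\Delta)=1$, we have $a\mid\kappa(ua)$.

\emph{Small denominators.} Consider first those $a$ for which $\kappa=\kappa(ua)\leq P$. Then $a\leq P$, so $\omega(a)=0$. The contribution of $a$ is at most
\[
\sum_{p\in\mathcal P}\bigg|\sum_{l\in I_p}\chi(l)E(vpl,ua)\bigg|
\]
for certain intervals $I_p$. On the support of $\chi$, the map $l\mapsto E(vpl,ua)$ agrees with a function on $(\Z/\kappa\Z)^\times$, extended by zero. Expand it by \eqref{eq:parseval} into characters $\psi'$ modulo $\kappa$. Each $\chi\psi'$ has conductor at most $\Delta t\kappa$. It is non-principal, because $\chi_D$ has conductor $\Delta>P^2\geq t\kappa$. By \eqref{eq:pv} the sum over $l$ is
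\[
\ll\Delta^\epsilon\kappa^{\frac12}(\Delta t\kappa)^{\frac12}\leq\Delta^{\frac12+\epsilon}P^{\frac32}.
\]
Summing over $p\in\mathcal P$ and $a\leq P$ gives the third term of the lemma.

\emph{Large denominators.} Now let $\kappa(ua)>P$. In the part weighted by $\omega(b)$ we write $b=pl$. In the part weighted by $\omega(a)$ we replace $(a,b)$ by $(pa,l)$; here the condition on $\kappa$ holds automatically. Each part takes the form $\sum_a\chi(a)V_a$, where
\[
V_a=\sum_{p\in\mathcal P}\chi(p)\sum_{l\in I_p}\chi(l)E_p(l),
\]
the $I_p$ are intervals in $[1,L]$ with $L=x/(aP)$, and respectively
\begin{align*}
\text{(i)}\quad&E_p(l)=E(vpl,ua),&&a\leq A,\quad\kappa(ua)>P,\\
\text{(ii)}\quad&E_p(l)=E(vl,upa),&&a\leq A/P.
\end{align*}
Cauchy--Schwarz in $l$ removes the character:
\begin{equation}\label{eq:cauchy}
|V_a|^2\leq L\sum_{p,p'\in\mathcal P}\bigg|\sum_{l\in I_p\cap I_{p'}}E_p(l)\overline{E_{p'}(l)}\bigg|.
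\end{equation}
For $p=p'$ the inner sum is at most $L$. For $p\neq p'$, put $(w,N)=(vpp',ua)$ in case (i) and $(w,N)=(v,upp'a)$ in case (ii). The summand vanishes unless $(wl,N)=1$, and then
\[
E_p(l)\overline{E_{p'}(l)}=e\left(\frac{\Delta(p'-p)\overline{wl}}N\right).
\]
In both cases $\kappa(N)>P$, and $p'-p$ is coprime to $pp'$. Therefore
\[
\frac{(\Delta(p'-p),N)}N\leq\frac{(p'-p,N)}{\kappa(N)}\leq\frac{(p'-p,ua)}P.
\]
We insert Lemma~\ref{lm:incomplete} into \eqref{eq:cauchy} and use $\sum_{1\leq h\leq P}(h,ua)\leq P\tau(ua)$. With $N_a=ua$ in case (i) and $N_a=P^2ua$ in case (ii), this gives $|V_a|^2\ll(x\Delta)^\epsilon L(PL+P^2N_a^{1/2})$. Hence
\[
V_a\ll(x\Delta)^\epsilon\bigg(\frac x{aP^{1/2}}+\Big(\frac{xP}a\Big)^{\frac12}N_a^{\frac14}\bigg).
\]
Summed over $a$, the first term contributes $\ll(x\Delta)^\epsilon xP^{-1/2}$. In case (i) the sum of the second term in the bracket is
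\[
\ll(xP)^{\frac12}u^{\frac14}A^{\frac34}=x^{\frac78}(uv)^{\frac18}P^{\frac12}=x^{\frac78}M^{\frac18}P^{\frac12}.
\]
In case (ii) the larger modulus costs $P^{1/2}$ and the shorter range of $a$ saves $P^{3/4}$, so the same bound holds.
\end{proof}

\subsection{The endgame}

Put $x_0=X_tP^{-1/2}$. Since $t\leq P$, we have $x_0\geq XP^{-3/2}\geq1$ and $M\leq mP$. Recall that $m/X=Y^{-1}$, $\Delta^{1/2}/X=Y^{-1/2}$ and $Y^{-1}\ll\Delta^\epsilon P^{-11}$. For $x\geq x_0$, Lemma~\ref{lm:main} therefore gives
\begin{equation}\label{eq:B}
\frac{B(x)}x\ll(x\Delta)^\epsilon\left(P^{-\frac12}+P^{\frac{13}{16}}Y^{-\frac18}+P^5Y^{-\frac12}\right)\ll(x\Delta)^\epsilon P^{-\frac12}.
\end{equation}
By partial summation,
\[
\sum_{q\geq1}\gamma(q)\,j\Big(\frac{X_t}q\Big)=\sum_{q\leq x_0}\gamma(q)\,j\Big(\frac{X_t}q\Big)-B(x_0)\,j\Big(\frac{X_t}{x_0}\Big)+X_t\int_{x_0}^\infty B(x)\,j'\Big(\frac{X_t}x\Big)\frac{dx}{x^2}.
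\]
The first two terms are $\ll\Delta^\epsilon x_0=\Delta^\epsilon X_tP^{-1/2}$, because $\gamma(q)\ll q^\epsilon$ and $j$ is bounded. By \eqref{eq:bessel} and \eqref{eq:B}, the third is
\[
\ll\Delta^\epsilon X_tP^{-\frac12}\int_{x_0}^\infty x^{\epsilon-1}\min\Big(1,\frac{X_t^2}{x^2}\Big)\,dx\ll\Delta^\epsilon X_tP^{-\frac12}.
\]
In view of \eqref{eq:gamma} this proves \eqref{eq:goal2}, and hence \eqref{eq:goal}. Now \eqref{eq:start} gives $R\ll\Delta^\epsilon Y^{-1/22}$. Theorems~\ref{th:jacobi} and~\ref{th:siegel} follow.\qed

\end{document}
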